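\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{corollaryb*}{Corollary B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{An immersed flat Klein bottle with twelve vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give exact coordinates for a Klein bottle made of $24$ triangles in Euclidean 3-space. At each of its $12$ vertices the angles add up to $2\pi$ and the star is embedded. This gives a short proof of a recent theorem of Paul, whose example has $108$ vertices and is certified by interval arithmetic. Our surface has only two vertices up to symmetry, and the whole verification can be done by hand.
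\end{abstract}

Call a closed polyhedral surface in $\R^3$ \emph{flat} if the face angles around each vertex total $2\pi$, and \emph{immersed} if the faces around each vertex form an embedded disk. Paul \cite{paul2026} gave the first explicit Klein bottle with both properties. We prove his result again, by means of a much smaller example.

\begin{theorema*}
There is an explicit flat immersed polyhedral Klein bottle in $\R^3$. Specifically, the $12$ vertices (\ref{eq:vertices}) and the $24$ triangles (\ref{eq:faces}) form such a surface $\K$.
\end{theorema*}

The surface $\K$ is different from the surface $\nabla$ of \cite{paul2026}. We establish for $\K$ everything that Theorem A and Corollary B of that paper assert for $\nabla$, and we use no result from it. The example $\nabla$ has $108$ vertices and $168$ faces. It is assembled from tubes whose parameters are defined recursively, and a computer certifies both the inequalities behind its flatness and the signs of the cofactors of $77$ matrices. For $\K$, the corresponding work is to evaluate six dot products and eight linear forms with small integer coefficients.

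Theorem A can be restated in metric terms.

\begin{corollaryb*}
With its induced length structure, $\K$ is a flat Klein bottle, and its realization map is a piecewise linear isometric immersion into $\R^3$.
\end{corollaryb*}

The proof has three steps.
\begin{enumerate}
 \item In Section \ref{sec:fans} we write down twelve points and two fans of triangles on them. We show that the first fan has angle sum $2\pi$.
 \item In Section \ref{sec:immersed} we show that both fans are embedded.
 \item In Section \ref{sec:global} we assemble a Klein bottle in which every star is congruent to one of the two fans. Flatness of the second fan then follows by counting angles.
\end{enumerate}
Sections \ref{sec:preliminaries} and \ref{sec:background} fix terminology and review earlier work.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Polyhedral surfaces}

All our faces are triangles. A \emph{polyhedral surface} is a finite simplicial complex homeomorphic to a surface, together with a \emph{realization map} to $\R^3$ that is affine and injective on each face. Topological statements refer to the complex, while lengths and angles are measured in $\R^3$. The surface is \emph{embedded} if the realization map is injective. The \emph{star} of a vertex is the union of the faces containing it, so ``immersed'' means that every star is embedded.

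The \emph{fan} with \emph{apex} $O$ and \emph{rim} $(P_0,\ldots,P_{m-1})$ is the disk formed by the triangles $OP_{i-1}P_i$ for $1\le i\le m$, where $P_m=P_0$. A two-dimensional complex in which every star is a fan, with distinct rim vertices, is a closed surface.

\subsection{Metric geometry}

Gluing the faces as Euclidean triangles gives the \emph{induced length structure} on the complex. It is locally Euclidean away from the vertices, and it is locally Euclidean at an interior vertex exactly when the angle sum there is $2\pi$. The realization map preserves the length of every path. As in \cite{paul2026}, a map that preserves lengths and is locally injective is called an \emph{isometric immersion}. Since the open stars cover the surface, Corollary B follows at once from Theorem A.

\section{Background}\label{sec:background}

Isometric immersions of flat Klein bottles in $\R^3$ exist in the $\mathcal C^1$ category by the work of Nash \cite{nash} and Kuiper \cite{kuiper}, and in the piecewise linear category by a general theorem of Burago and Zalgaller \cite{bz}. Concrete models are recent. Those of Paul \cite{paul2021} and of Hisakawa, Kaji, and Kawai \cite{hkk} are flat but have points where local injectivity fails. Paul announced an immersed model in \cite{paul2025} and gave a full construction and proof in \cite{paul2026}, which is the closest work to ours.

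Small flat tori are better understood. Brehm's symmetric examples \cite{brehm} date from 1978, and Schwartz \cite{schwartz} proved that the least number of vertices of an embedded flat torus is eight. For Klein bottles, Cervone \cite{cervone} showed that a simplicial immersion in $\R^3$, flat or not, needs at least nine vertices. With Theorem A, this places the minimum for flat immersed triangulated Klein bottles between $9$ and $12$. We do not determine its exact value.

The example is new as far as we know, but the tools used to check it are not. Schwartz \cite{schwartz} uses symmetry and the total angle sum to cut down the number of flatness equations, and he separates triangles with a common vertex by linear forms. The observation that only non-adjacent faces of a star need to be compared appears in both \cite{schwartz} and \cite{paul2026}. The fact that vertical rescaling changes angles without creating intersections is exploited in \cite{dlst}; here it lets us work with integer coordinates.

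\section{Two Fans}\label{sec:fans}

\subsection{Vertices and symmetries}

We write $[x,y,z]$ for the point or vector $(x,\sqrt3\,y,z/\sqrt{65})$ of $\R^3$. The Euclidean dot product is then
\[
 [x,y,z]\cdot[x',y',z']=xx'+3yy'+\frac{zz'}{65}.
\]
The twelve vertices, with subscripts read modulo $3$, are
\begin{equation}\label{eq:vertices}
\begin{array}{lll}
 A_0=[3,-1,0], & A_1=[0,2,0], & A_2=[-3,-1,0],\\
 B_0=[5,-1,7], & B_1=[-1,3,7], & B_2=[-4,-2,7],\\
 C_0=[5,1,26], & C_1=[-4,2,26], & C_2=[-1,-3,26],\\
 D_0=[3,1,33], & D_1=[-3,1,33], & D_2=[0,-2,33].
\end{array}
\end{equation}
They are permuted by the two isometries
\[
 R[x,y,z]=\left[\frac{-x-3y}{2},\frac{x-y}{2},z\right],\qquad H[x,y,z]=[x,-y,33-z].
\]
The rotation $R$ through $2\pi/3$ adds $1$ to every subscript. The half-turn $H$ exchanges $A_k$ with $D_{-k}$ and $B_k$ with $C_{-k}$. Under the group they generate, the vertices fall into two orbits of size six, represented by $A_0$ and $C_0$.

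We define two fans:
\begin{align*}
 \mathcal A&\text{ has apex $A_0$ and rim }(B_2,C_2,C_0,C_1,D_0),\\
 \mathcal C&\text{ has apex $C_0$ and rim }(D_2,B_0,A_1,C_1,A_0,C_2,A_2).
\end{align*}
The vectors from apex to rim are listed in Tables \ref{tab:a} and \ref{tab:c}. No two consecutive ones are parallel, so all the triangles are nondegenerate.

\subsection{The angle sum}

\begin{proposition}\label{prop:flat}
The angles of $\mathcal A$ at its apex add up to $2\pi$.
\end{proposition}

\begin{proof}
We show that two of the five angles add up to $\pi$, and that the other three are the angles of the triangle $A_0C_1D_0$. Put
\begin{align*}
 p&=C_2-A_0=[-4,-2,26], & s&=B_2-A_0=[-7,-1,7],\\
 q&=C_0-A_0=[2,2,26], & t&=C_1-D_0=[-7,1,-7],\\
 r&=C_1-A_0=[-7,3,26].
\end{align*}
Since $26^2/65=52/5$ and $26\cdot7/65=14/5$, we have
\begin{align*}
 p\cdot p&=28+\tfrac{52}{5}=\tfrac{192}{5}, & r\cdot r&=76+\tfrac{52}{5}=\tfrac{432}{5},\\
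 p\cdot q&=-20+\tfrac{52}{5}=-\tfrac{48}{5}, & r\cdot q&=4+\tfrac{52}{5}=\tfrac{72}{5},\\
 p\cdot s&=34+\tfrac{14}{5}=\tfrac{184}{5}, & r\cdot t&=58-\tfrac{14}{5}=\tfrac{276}{5}.
\end{align*}
Comparing the two columns gives
\begin{equation}\label{eq:ratios}
 |r|=\tfrac32|p|,\qquad r\cdot q=-\tfrac32\,p\cdot q,\qquad r\cdot t=\tfrac32\,p\cdot s.
\end{equation}
By the first two equations, the angles that $q$ makes with $p$ and with $r$ have opposite cosines. Hence
\[
 \angle C_2A_0C_0+\angle C_0A_0C_1=\pi.
\]
Since $|s|=|t|$, the first and third equations show that the angle between $p$ and $s$ equals the angle between $r$ and $t$, that is,
\[
 \angle B_2A_0C_2=\angle A_0C_1D_0.
\]
Finally, $H$ sends $D_0,A_0,B_2$ to $A_0,D_0,C_1$, so $\angle D_0A_0B_2=\angle A_0D_0C_1$. Therefore
\[
 \angle C_1A_0D_0+\angle D_0A_0B_2+\angle B_2A_0C_2
\]
is the angle sum of the triangle $A_0C_1D_0$, which is $\pi$.
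\end{proof}

This computation also explains the heights in (\ref{eq:vertices}). Let $h$ and $h'$ be the Euclidean heights of $C_0$ and $B_0$ above $A_0$. For our horizontal coordinates, the equations (\ref{eq:ratios}) say exactly that $h^2=52/5$ and $hh'=14/5$.

\section{Immersed Vertices}\label{sec:immersed}

Figure \ref{fig:links} shows the two rims as seen from their apexes. Each is a simple polygon, which is the reason the fans are embedded. To prove this without relying on a picture, we go around each fan and separate each triangle from the later non-adjacent ones by a plane through the apex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
 \draw[thick,fill=gray!20]
   (-3,-0.79) node[left] {$B_2$} --
   (-1.26,-1.16) node[below] {$C_2$} --
   (1.2,2.2) node[above] {$C_0$} --
   (-1.79,1.40) node[left] {$C_1$} --
   (0,1.33) node[above right,inner sep=1pt] {$D_0$} -- cycle;
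 \begin{scope}[shift={(6.8,1.4)}]
 \draw[thick,fill=gray!20]
   (-3.64,0.85) node[above] {$D_2$} --
   (-2.76,-2.62) node[below] {$B_0$} --
   (0.87,-2.26) node[below] {$A_1$} --
   (1,0) node[above] {$C_1$} --
   (-1.74,-2.26) node[left] {$A_0$} --
   (-3.2,0) node[left=6pt] {$C_2$} --
   (-1.05,-1.37) node[above=4pt] {$A_2$} -- cycle;
 \end{scope}
\end{tikzpicture}
\caption{Central projections of the rim of $\mathcal A$ from $A_0$ (left) and of the rim of $\mathcal C$ from $C_0$ (right), up to affine maps of the plane.}
\label{fig:links}
\end{figure}

\begin{lemma}\label{lem:separate}
Consider a fan of $m\ge4$ nondegenerate triangles with apex $O$ and rim $(P_0,\ldots,P_{m-1})$, and put $u_j=P_j-O$ for $0\le j\le m$. Suppose that there are linear forms $\ell_1,\ldots,\ell_{m-2}$ such that
\[
 \ell_i(u_{i-1})\le0,\qquad \ell_i(u_i)\le0,\qquad \ell_i(u_j)>0\quad\text{for } i<j\le m,\ (i,j)\ne(1,m).
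\]
Then the fan is embedded.
\end{lemma}

\begin{proof}
Take $O$ as the origin. The $i$th triangle lies in the cone $Q_i$ of non-negative combinations of $u_{i-1}$ and $u_i$. If the $i$th and $j$th triangles are not adjacent and $i<j$, then $\ell_i\le0$ on $Q_i$ and $\ell_i>0$ on $Q_j\setminus\{0\}$. So non-adjacent cones meet only at $0$.

Now read indices modulo $m$, and suppose that the adjacent cones $Q_i$ and $Q_{i+1}$ share a point off the ray through $u_i$. Then
\[
 au_{i-1}+bu_i=cu_i+du_{i+1}\qquad\text{with } a,d>0.
\]
If $b\ge c$, then $u_{i+1}\in Q_i\cap Q_{i+2}$. If $b\le c$, then $u_{i-1}\in Q_{i-1}\cap Q_{i+1}$. Since $m\ge4$, both cases contradict the previous paragraph. So adjacent triangles meet only in their common edge.
\end{proof}

\begin{proposition}\label{prop:embedded}
The fans $\mathcal A$ and $\mathcal C$ are embedded.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:separate} to the following linear forms in the coordinates $[x,y,z]$. For $\mathcal A$, take
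\[
 \ell_1=y,\qquad \ell_2=-10x+20y-z,\qquad \ell_3=-15y+z.
\]
For $\mathcal C$, take
\begin{gather*}
 \ell_1=-7x+10y-z,\qquad \ell_2=-6x-8y+z,\qquad \ell_3=-y,\\
 \ell_4=-x-10y+z,\qquad \ell_5=-2x+3y.
\end{gather*}
Tables \ref{tab:a} and \ref{tab:c} list every value that the lemma requires. In each column of values, the first two entries are non-positive and the rest are positive.
\end{proof}

\begin{table}[ht]
\centering
$\begin{array}{|c|c|c||rrr|}
\hline
 j & P_j & u_j=P_j-A_0 & \ell_1 & \ell_2 & \ell_3\\
\hline
 0 & B_2 & {[-7,-1,7]}  & -1 &     &     \\
 1 & C_2 & {[-4,-2,26]} & -2 & -26 &     \\
 2 & C_0 & {[2,2,26]}   &  2 &  -6 &  -4 \\
 3 & C_1 & {[-7,3,26]}  &  3 & 104 & -19 \\
 4 & D_0 & {[0,2,33]}   &  2 &   7 &   3 \\
 5 & B_2 & {[-7,-1,7]}  &    &  43 &  22 \\
\hline
\end{array}$
\caption{The values $\ell_i(u_j)$ for the fan $\mathcal A$.}
\label{tab:a}
\end{table}

\begin{table}[ht]
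\centering
$\begin{array}{|c|c|c||rrrrr|}
\hline
 j & P_j & u_j=P_j-C_0 & \ell_1 & \ell_2 & \ell_3 & \ell_4 & \ell_5\\
\hline
 0 & D_2 & {[-5,-3,7]}   & -2 &    &    &    &    \\
 1 & B_0 & {[0,-2,-19]}  & -1 & -3 &    &    &    \\
 2 & A_1 & {[-5,1,-26]}  & 71 & -4 & -1 &    &    \\
 3 & C_1 & {[-9,1,0]}    & 73 & 46 & -1 & -1 &    \\
 4 & A_0 & {[-2,-2,-26]} & 20 &  2 &  2 & -4 & -2 \\
 5 & C_2 & {[-6,-4,0]}   &  2 & 68 &  4 & 46 &  0 \\
 6 & A_2 & {[-8,-2,-26]} & 62 & 38 &  2 &  2 & 10 \\
 7 & D_2 & {[-5,-3,7]}   &    & 61 &  3 & 42 &  1 \\
\hline
\end{array}$
\caption{The values $\ell_i(u_j)$ for the fan $\mathcal C$.}
\label{tab:c}
\end{table}

\section{Global Construction}\label{sec:global}

Let $\K$ be the simplicial complex with vertices (\ref{eq:vertices}) whose $24$ faces are, for $k=0,1,2$,
\begin{equation}\label{eq:faces}
\begin{array}{llll}
 A_kC_kC_{k+1}, & A_kC_kC_{k-1}, & A_kB_{k-1}C_{k-1}, & A_kD_kC_{k+1},\\
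 D_kB_kB_{k-1}, & D_kB_kB_{k+1}, & D_kC_{k+1}B_{k+1}, & D_kA_kB_{k-1}.
\end{array}
\end{equation}
The rotation $R$ preserves each row of this list and the half-turn $H$ exchanges the rows, so both are symmetries of $\K$.

\begin{proof}[Proof of Theorem A]
The faces in (\ref{eq:faces}) that contain $A_0$ are
\[
 A_0B_2C_2,\quad A_0C_2C_0,\quad A_0C_0C_1,\quad A_0C_1D_0,\quad A_0D_0B_2,
\]
and those that contain $C_0$ are
\begin{gather*}
 C_0D_2B_0,\quad C_0B_0A_1,\quad C_0A_1C_1,\quad C_0C_1A_0,\\
 C_0A_0C_2,\quad C_0C_2A_2,\quad C_0A_2D_2.
\end{gather*}
These two stars are the fans $\mathcal A$ and $\mathcal C$. By symmetry, six stars of $\K$ are congruent to $\mathcal A$ and the other six to $\mathcal C$. Hence $\K$ is a closed polyhedral surface, and it is immersed by Proposition \ref{prop:embedded}.

Next we prove flatness. Six vertices have angle sum $2\pi$ by Proposition \ref{prop:flat}, and the other six have a common angle sum $\theta$. Adding up all the angles of the $24$ triangles gives $6\cdot2\pi+6\theta=24\pi$, so $\theta=2\pi$.

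It remains to identify the topology. The surface is connected, because the $C_k$ are joined to one another and every other vertex is joined to one of them. Its Euler characteristic is $12-36+24=0$. Suppose that it had an orientation, and consider the ordered triples
\[
 T_k=(A_k,C_k,C_{k+1}),\qquad T_k'=(A_{k+1},C_k,C_{k+1}),
\]
each of which is a face. The triples $T_k$ and $T'_k$ run along their common edge $C_kC_{k+1}$ in the same direction, so they have opposite signs. The triples $T_k'$ and $T_{k+1}$ run along their common edge $A_{k+1}C_{k+1}$ in opposite directions, so they have the same sign. Thus $T_k$ and $T_{k+1}$ have opposite signs for every $k$, which is impossible since $T_3=T_0$. So $\K$ is non-orientable, and by the classification of closed surfaces it is a Klein bottle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{brehm} U.~Brehm, Oberwolfach report, 1978.

\bibitem{bz} Yu.~D. Burago and V.~A. Zalgaller, Isometric piecewise linear immersions of two-dimensional manifolds with polyhedral metrics into $\R^3$, \emph{Algebra i Analiz} 7(3) (1995), 76--95; translation in \emph{St. Petersburg Math. J.} 7(3) (1996), 369--385.

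\bibitem{cervone} D.~P. Cervone, Vertex-minimal simplicial immersions of the Klein bottle in three space, \emph{Geom. Dedicata} 50 (1994), 117--141.

\bibitem{dlst} P.~G. Doyle, F.~Lander, R.~E. Schwartz, and S.~Trettel, A universal 8-vertex origami torus triangulation, arXiv:2611.21909, 2026.

\bibitem{hkk} S.~Hisakawa, S.~Kaji, and R.~Kawai, Polyhedra of constant Gaussian curvature, arXiv:2512.19106, 2025.

\bibitem{kuiper} N.~H. Kuiper, On $C^1$-isometric imbeddings, \emph{Indag. Math.} 17 (1955), 545--556.

\bibitem{nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{paul2021} S.~Paul, The flat Klein bottle rendered in curved-crease origami, \emph{Proceedings of Bridges 2021}, 47--54.

\bibitem{paul2025} S.~Paul, A piecewise-linear isometrically immersed flat Klein bottle in Euclidean 3-space, arXiv:2504.08826, 2025.

\bibitem{paul2026} S.~Paul, An immersed flat polyhedral Klein bottle, arXiv:2605.16730, 2026.

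\bibitem{schwartz} R.~E. Schwartz, Vertex-minimal paper tori, arXiv:2507.14998, 2025.

\end{thebibliography}

\end{document}
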